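\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.5in,bottom=1.5in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Fl}{\mathcal{F}\!\ell}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\perf}{\operatorname{perf}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kbar}{\overline{k}}
\newcommand{\bF}{\breve{F}}
\newcommand{\bO}{\breve{\mathcal{O}}}
\newcommand{\bB}{\breve{B}}
\newcommand{\bK}{\breve{K}}
\newcommand{\bQ}{\breve{Q}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The mod $p$ Satake transform via fixed points]{A fixed point proof of the Satake formula \\ for parahoric mod $p$ Hecke algebras}
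\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Cass and Xu for convolution and for the Satake transform in the Schubert basis of a parahoric mod $p$ Hecke algebra. There is no restriction on the reductive group, the parahoric, the Levi subgroup or the characteristic of the local field. The proof is an induction on length. Its main step applies two fixed point theorems, that of Borel and the one for finite $p$-groups, to a unipotent group acting on an ordinary flag variety. No cohomology, resolution of singularities or deperfection is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a nonarchimedean local field whose residue field $k=\mathbb{F}_q$ has characteristic $p$, and let $G$ be a connected reductive $F$-group. A parahoric subgroup $K\subset G(F)$ has a mod $p$ Hecke algebra $\mathcal{H}_K$, formed by the finitely supported $\mathbb{F}_p$-valued functions on $K\backslash G(F)/K$ under convolution. The characteristic functions of Schubert varieties are a basis of this algebra.

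Cass and Xu \cite{CX} computed both the product and the Satake transform in this basis. Their formulas are congruences for numbers of rational points, which they obtain from the mod $p$ \'etale cohomology of Demazure resolutions. Here we prove the same formulas, in the same generality, by counting orbits.

\subsection{Main results}
The three theorems below are \cite[Theorems 1.1--1.3]{CX}; our contribution is their proof. Fix a maximal $F$-split torus $A$ whose apartment contains the facet $\mathbf{f}$ of $K$. Write $\mathcal{G}$ for the parahoric group scheme of $K$ and $\Fl_{\mathcal{G}}$ for its perfect affine flag variety, whose set of $k$-points is $G(F)/K$. A double coset $w\in K\backslash G(F)/K=W_{\mathbf{f}}\backslash W^\sigma/W_{\mathbf{f}}$ determines a Schubert variety $\Fl_w\subset\Fl_{\mathcal{G}}$ (see \S\ref{sect-schubert}). We denote the characteristic function of $\Fl_w(k)$ by $\phi_w\in\mathcal{H}_K$.

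\subsubsection{Convolution}
Multiplication in the loop group induces the convolution map $\mu\colon \Fl_{\mathcal{G}}\times^{L^+\mathcal{G}}\Fl_{\mathcal{G}}\to\Fl_{\mathcal{G}}$.

\begin{theorem}[Theorem \ref{thm-conv}]\label{main-conv}
If $\Fl_w$ is the image of $\Fl_{w_1}\times^{L^+\mathcal{G}}\Fl_{w_2}$ under $\mu$, then $\phi_{w_1}*\phi_{w_2}=\phi_w$.
\end{theorem}

This follows from an averaging identity. Let $B\subset K$ be an Iwahori subgroup. Every Schubert variety $X$ for $B$ of positive dimension is swept out by the translates of a Schubert variety $X'$ of smaller length under a parahoric $Q\supset B$, and modulo $p$ their characteristic functions satisfy
\begin{equation}\label{eqn-intro}
\one_X=\sum_{g\in Q/B}g\cdot\one_{X'}.
\end{equation}

\subsubsection{Satake transform}
Let $P=MU$ be a parabolic $F$-subgroup with unipotent radical $U$ and Levi factor $M\supset A$. The Satake transform $\mathcal{S}\colon\mathcal{H}_K\to\mathcal{H}_{M(F)\cap K}$ is the linear map
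\[
\mathcal{S}(f)(m)=\sum_{u\in U(F)/(U(F)\cap K)}f(mu).
\]
Choose a cocharacter $\lambda\in X_*(A)$ that has centralizer $M$ and contracts $U$ as $t\to0$. It defines an action of the perfection of $\Gm$ on $\Fl_w$. An \emph{attractor} of $\Fl_{w,\kbar}$ is the set of points whose limit as $t\to 0$ lies in a given connected component of the fixed locus.

The group $M(F)\cap K$ is a parahoric subgroup of $M(F)$, and we call its group scheme $\mathcal{M}$. The geometric connected components $(\Fl_{\mathcal{M}})^c$ of $\Fl_{\mathcal{M}}\subset\Fl_{\mathcal{G}}$ are indexed by the inertia coinvariants $\pi_1(M)_I$. When $c$ is fixed by the Frobenius $\sigma$, we write $\phi_{c,w}$ for the characteristic function of $(\Fl_{\mathcal{M}})^c(k)\cap\Fl_w(k)$. The main theorem is the following.\footnote{We use the precise form of the statement, \cite[Theorem 3.9]{CX}. The closedness condition in \cite[Theorem 1.2]{CX} refers to the attractor of $(\Fl_{\mathcal{M}})^c\cap\Fl_w$.}

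\begin{theorem}[Theorem \ref{thm-satake}]\label{main-satake}
Exactly one attractor $Z_w$ of $\Fl_{w,\kbar}$ is closed, and one of the following holds.
\begin{enumerate}
\item $Z_w=(\Fl_{\mathcal{M}})^c\cap\Fl_w$ for a unique $c\in\pi_1(M)_I^\sigma$, and $\mathcal{S}(\phi_w)=\phi_{c,w}$.
\item $Z_w$ is disjoint from $\Fl_{\mathcal{M}}$, and $\mathcal{S}(\phi_w)=0$.
\end{enumerate}
\end{theorem}

The idea is that only a statement about supports has to be proved. A $U$-orbit through a closed attractor $Z$ of $X$ meets $X$ in one point, so the task is to show that the sum of $\one_X$ over every other $U(F)$-orbit vanishes. Sum \eqref{eqn-intro} over $U(F)$-orbits. The resulting terms are invariant under the pro-$p$ group $Q\cap U(F)$, so only its fixed points in $Q/B$ contribute. After conjugating $\lambda$, these fixed points are represented by elements of $Q\cap M(F)$. Such elements lie in a connected group commuting with $\lambda$, so they preserve $Z$. Finally, Borel's fixed point theorem shows that $Z$ meets $X'$, which allows an induction. The uniqueness of $Z$ comes out of the same induction.

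\subsubsection{Special parahorics}
Suppose that $\mathbf{f}$ is a special vertex and $M=C_G(A)$. The target of $\mathcal{S}$ is then the group algebra of the abelian group $\Lambda=M(F)/(M(F)\cap K)$, with basis $(e^z)_{z\in\Lambda}$. The monoid $\Lambda_-$ of elements anti-dominant for $P$ indexes the double cosets of $K$.

\begin{theorem}[Theorem \ref{thm-special}]\label{main-special}
In this situation $\mathcal{S}$ is an algebra isomorphism of $\mathcal{H}_K$ onto $\mathbb{F}_p[\Lambda_-]$ that sends $\phi_z$ to $e^z$. Hence $\mathcal{H}_K$ is commutative, $\phi_{z_1}*\phi_{z_2}=\phi_{z_1z_2}$, and $\mu(\Fl_{z_1}\times^{L^+\mathcal{G}}\Fl_{z_2})=\Fl_{z_1z_2}$ for all $z_1,z_2\in\Lambda_-$.
\end{theorem}

\begin{remark}
On the way to these theorems, Cass and Xu establish isomorphisms of complexes of \'etale sheaves that lift them, and the normality of certain deperfections. We neither use nor reprove those results.
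\end{remark}

\subsection{Background}
The isomorphism in Theorem \ref{main-special} goes back to Herzig \cite{HerSatake} in the hyperspecial case and to Henniart--Vign\'eras \cite{HV} in general. Its inverse was computed by Herzig \cite[Proposition 5.1]{HerClass} from the Lusztig--Kato formula, and by Ollivier \cite{Oll} and Abe--Herzig--Vign\'eras \cite{AHV} inside the pro-$p$ Iwahori Hecke algebra. These works require $K$ to be special. They also allow nontrivial weights, which we do not consider.

\subsubsection{Geometric proofs}
For split groups and hyperspecial $K$ in equal characteristic, geometric proofs were found by Cass \cite{Cass} and Cass--P\'epin \cite{CP}. The principle that only the closed attractor contributes comes from \cite{CP}. That paper and \cite{CX} are the closest to this one.

The proof in \cite{CX} first shows that the derived pushforward along a Demazure map preserves the structure sheaf, and transfers this to $\mathbb{F}_p$-sheaves by the Artin--Schreier sequence. It then constructs normal equivariant deperfections in order to apply theorems of Sumihiro and Bia\l ynicki-Birula, determines the attractors of the Demazure scheme, and concludes with excision and the mod $p$ trace formula. None of these steps occurs below. We rely on the Bruhat and Iwasawa decompositions, the closure relations, and the basic structure of parahoric group schemes, and we treat both characteristics at once.

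\subsubsection{Sources of the method}
At Iwahori level, \eqref{eqn-intro} is a form of the known identity $\sum_{u\le v}T_u=(1+T_{s_1})\cdots(1+T_{s_n})$ in the $0$-Hecke algebra, for a reduced word $v=s_1\cdots s_n$. Stembridge \cite{Ste} used this circle of ideas to compute the M\"obius function of the Bruhat order; see also \cite{AHV}. The passage from $X'$ to $X$ is the usual step in building a Demazure resolution. Discarding nontrivial orbits of a unipotent group is how Herzig \cite{HerSatake} shows that Satake transforms have anti-dominant support. The function $h$ in Lemma \ref{lem-exist} is a lattice version of the weight by which attractors are ordered in \cite{BB}. The connectedness argument in Theorem \ref{thm-satake} and the deduction of Theorem \ref{thm-special} follow \cite{CX}. What we believe to be new is the fixed point induction in Theorem \ref{thm-count}.

\section{Geometric results}

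\subsection{Affine flag varieties}
This subsection fixes notation and recalls standard facts.

\subsubsection{Notation}
Write $\bF$ for the completed maximal unramified extension of $F$, $\bO$ for its ring of integers, and $\sigma$ for the Frobenius. If $Q=\mathcal{Q}(\mathcal{O}_F)$ is a parahoric subgroup, we put $\bQ=\mathcal{Q}(\bO)$. This is the group of $\kbar$-points of the positive loop group $L^+\mathcal{Q}$.

The quotient $\Fl_{\mathcal{G}}=LG/L^+\mathcal{G}$ is an increasing union of perfections of projective $k$-schemes \cite{PR,Zhu,BS}. We work with its sets of points
\[
\Fl:=\Fl_{\mathcal{G}}(\kbar)=G(\bF)/\bK,\qquad \Fl(k)=G(F)/K,
\]
and denote the base point by $o$. A \emph{subvariety} of $\Fl$ is a nonempty Zariski closed subset of one of the projective pieces. It may be reducible, and it need not be defined over $k$. For a subvariety $Y$, let $\one_Y\colon\Fl(k)\to\mathbb{F}_p$ be the characteristic function of the finite set $Y(k):=Y\cap\Fl(k)$. The group $G(F)$ acts on functions by $(gf)(x)=f(g^{-1}x)$, so that $g\one_Y=\one_{gY}$.

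\subsubsection{Schubert varieties}\label{sect-schubert}
Let $B\subset K$ be the Iwahori subgroup of an alcove in the apartment of $A$. Let $S\supset A$ be a maximal $\bF$-split torus defined over $F$, and let $W$ be the Iwahori--Weyl group of $(G_{\bF},S)$. It has a $\sigma$-invariant length function $\ell$ and Bruhat order $\le$. We represent elements of $W$ in $N_G(S)(\bF)$, and elements of $W^\sigma$ in $N_G(S)(F)\subset N_G(A)(F)$. By \cite{HRa} and \cite[Theorem 1.4, Lemma 1.6, Proposition 1.11]{RiIW},
\begin{gather}
G(\bF)=\bigsqcup_{v\in W}\bB v\bB,\qquad \bB u\bB v\bB=\bB uv\bB\ \text{ if }\ \ell(uv)=\ell(u)+\ell(v),\label{eqn-bruhat}\\
G(F)=\bigsqcup_{v\in W^\sigma}BvB,\qquad |BvB/B|=q^{\ell(v)}\ \text{ for }\ v\in W^\sigma.\label{eqn-rational}
\end{gather}
The closure $X_v$ of $\bB vo$ is the subvariety
\begin{equation}\label{eqn-closure}
X_v=\bigcup_{u\le v}\bB uo,
\end{equation}
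see \cite[Proposition 2.8]{RiSch} and \cite[\S3]{AGLR}. If $\ell(v)=0$, then $X_v=\{vo\}$.

The $K$-orbits in $\Fl(k)$ are indexed by $W_{\mathbf{f}}\backslash W^\sigma/W_{\mathbf{f}}$, where $W_{\mathbf{f}}\subset W^\sigma$ is the Weyl group of $K$, and distinct $K$-orbits lie in distinct $\bK$-orbits \cite[Remark 9]{HRa}. By definition $\Fl_w$ is the closure of $\bK wo$. Thus $\Fl_w=X_v$, where $v$ is the longest element of $W$ represented in $\bK w\bK$. This element is unique, so it lies in $W^\sigma$.

\subsubsection{Standard parahorics}\label{sect-standard}
Let $J$ be a $\sigma$-stable set of simple reflections that generates a finite group $W_J$. It defines a \emph{standard parahoric} $Q=BW_J^\sigma B$, with $\bQ=\bB W_J\bB$. Let $\mathsf{G}$ be the reductive quotient of the special fiber of $\mathcal{Q}$. The groups $B$ and $\bB$ are the preimages of a Borel $k$-subgroup $\mathsf{B}\subset\mathsf{G}$, so
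\[
Q/B=\mathsf{G}(k)/\mathsf{B}(k),\qquad \bQ/\bB=(\mathsf{G}/\mathsf{B})(\kbar).
\]
The torus $A$ extends to a split torus of $\mathcal{Q}$, whose reduction is a maximal $k$-split torus of $\mathsf{G}$ contained in $\mathsf{B}$, with relative Weyl group $W_J^\sigma$. For all this see \cite[\S4.6, \S\S5.1--5.2]{BT2}. Since $\mathsf{G}/\mathsf{B}$ is proper, $\bQ Y$ is a subvariety whenever $Y$ is a $\bB$-stable subvariety.

\subsection{Averaging over a parahoric}

\begin{lem}\label{lem-descent}
Let $v\in W^\sigma$ have positive length. There are a standard parahoric $Q$ and an element $v'\in W^\sigma$ such that $\ell(v')<\ell(v)$ and $X_v=\bQ X_{v'}$.
\end{lem}

\begin{proof}
The set $J$ of simple reflections $s$ with $sv<v$ is nonempty and $\sigma$-stable. Let $v'$ be the shortest element of $W_Jv$. It is unique, hence fixed by $\sigma$. Every $s\in J$ shortens $vv'^{-1}\in W_J$, so $W_J$ is finite with longest element $vv'^{-1}$ \cite[Proposition 2.3.1]{BjBr}. Let $Q$ be the parahoric of $J$. By \eqref{eqn-bruhat} and \eqref{eqn-closure} we have $\bB vo\subset\bQ v'o\subset X_v$. So $X_v$ is the closure of $\bQ v'o$, and this closure is the subvariety $\bQ X_{v'}$.
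\end{proof}

\begin{lem}\label{lem-average}
For a standard parahoric $Q$ and a $\bB$-stable subvariety $Y$, we have
\[
\sum_{g\in Q/B}g\one_Y=\one_{\bQ Y}.
\]
\end{lem}

\begin{proof}
Both sides are $Q$-invariant, and the shortest element of a $\sigma$-stable coset of $W_J$ is fixed by $\sigma$. By \eqref{eqn-rational} it is therefore enough to compare the values at $vo$, where $v\in W^\sigma$ is shortest in $W_Jv$. For $u\in W_J$ we then have $\bB u\bB vo=\bB uvo$. Grouping the $g$ according to the double coset $BuB$ of $g^{-1}$, we find that the left side takes the value
\[
\sum_{u\in W_J^\sigma}q^{\ell(u)}\,\one_Y(uvo)=\one_Y(vo).
\]
On the right side, $vo\in\bQ Y$ if and only if $Y$ contains $\bB uvo$ for some $u\in W_J$. Since $v\le uv$ and $Y$ is closed, this is equivalent to $vo\in Y$.
\end{proof}

\subsection{Attractors in Schubert varieties}

\subsubsection{Limits}
Let $\lambda\in X_*(A)$ be any cocharacter, with centralizer $M$, contracted subgroup $U$ and parabolic $P=MU$. An element $t\in\kbar{}^\times$ acts on $\Fl$ through $\lambda([t])\in\bB$, where $[t]\in\bO$ is the multiplicative lift. We call this the $\Gm$-action, and we write $X^0$ for the set of fixed points in a subset $X$. The points $mvo$ with $m\in M(\bF)$ and $v\in W$ are fixed. The Iwasawa decomposition \cite[7.3.1]{BT1} reads
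\[
G(\bF)=U(\bF)M(\bF)W\bB,\qquad G(F)=U(F)M(F)W^\sigma B.
\]
So each $x\in\Fl$ can be written $x=uy$ with $u\in U(\bF)$ and $y\in\Fl^0$, and both $u$ and $y$ can be taken rational if $x$ is.

The map $t\mapsto\lambda([t])u\lambda([t])^{-1}$ extends to a morphism $\mathbb{A}^1_{\perf}\to LU$ sending $0$ to $1$. Hence $y$ is determined by $x$: it is the limit
\[
r(x):=\lim_{t\to0}\lambda([t])x.
\]
The map of sets $r\colon\Fl\to\Fl^0$ is $U(\bF)$-invariant and $M(\bF)$-equivariant, and it preserves every $\Gm$-stable subvariety. It also preserves $\Fl(k)$, where its nonempty fibers are the $U(F)$-orbits. For a finitely supported function $f$ on $\Fl(k)$, put
\[
(r_*f)(y)=\sum_{x\in\Fl(k),\ r(x)=y}f(x).
\]
Then
\begin{equation}\label{eqn-equivariance}
r_*(umf)=m\,r_*f\qquad\text{for }u\in U(F),\ m\in M(F).
\end{equation}

\subsubsection{Closed attractors}
Let $X$ be a $\Gm$-stable subvariety. The \emph{attractor} of a connected component $Z$ of $X^0$ is $X\cap r^{-1}(Z)$. These sets are the point sets of the connected components of the scheme $X^+$ in \cite{CX}.

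\begin{lem}\label{lem-exist}
The attractor of $Z$ is closed if and only if it equals $Z$. At least one component $Z$ of $X^0$ has this property.
\end{lem}

\begin{proof}
Choose a closed immersion $\mathcal{G}_{\bO}\hookrightarrow\GL(L)$ with $L$ finite free over $\bO$ \cite[1.4.5]{BT2}. Sending $x=go$ to $L_x=gL$ injects $\Fl$ into the set of lattices in $V=L\otimes\bF$. Let $V=\bigoplus_i V_i$ be the weight decomposition for $\lambda$, and let $\pi_i$ be the projection onto $V_{\ge i}$ along $V_{<i}$. If the powers $t^i$ are distinct as $i$ runs over the weights, then the $\pi_i$ generate the same $\bO$-algebra as $\lambda([t])$, by Lagrange interpolation. Thus $x$ is fixed if and only if all the inclusions $L_x\cap V_{\ge i}\subset\pi_iL_x$ are equalities.

Let $\vol$ denote the length of a lattice in $V_{\ge i}$ relative to a fixed one, normalized to increase with the lattice. Summing over the weights, put
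\[
h(x)=\sum_i\vol(\pi_iL_x).
\]
Over $X^0$, the idempotent $\pi_i$ preserves the algebraic family of lattices $(L_x)$. Its image is a direct summand, hence a family of lattices in $V_{\ge i}$. Volume is locally constant in such a family, so $h$ is constant on each connected component of $X^0$.

Let $r^-$ and $U^-$ be the analogues of $r$ and $U$ for $\lambda^{-1}$. The group $U$ acts unipotently on the subspace $V_{\ge i}$, and $U^-$ acts unipotently on the quotient $V/V_{<i}$. Unipotent maps preserve volume. Therefore, if $x$ is not fixed,
\begin{equation}\label{eqn-height}
h(r(x))=\sum_i\vol(L_x\cap V_{\ge i})<\sum_i\vol(\pi_iL_x)=h(r^-(x)).
\end{equation}

Now let $x$ lie in the attractor of $Z$. If this attractor is closed, it contains the fixed point $r^-(x)$, so $r^-(x)\in Z$. Then \eqref{eqn-height} forces $x$ to be fixed, that is, $x\in Z$. The converse is clear. If instead $Z$ is a component on which $h|_{X^0}$ is maximal, then \eqref{eqn-height} again forces $x\in Z$.
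\end{proof}

\subsubsection{Fixed points of the unipotent radical}
Let $Q$ be a standard parahoric. We say that $\lambda$ is \emph{$Q$-dominant} if the induced cocharacter of $\mathsf{G}$ is dominant for $\mathsf{B}$. By \S\ref{sect-standard}, every $\lambda$ has a $Q$-dominant conjugate under $W_J^\sigma$. Put
\[
M_Q=Q\cap M(F),\quad U_Q=Q\cap U(F),\quad \breve M_Q=\bQ\cap M(\bF),\quad \breve U_Q=\bQ\cap U(\bF).
\]

\begin{lem}\label{lem-fixed}
Suppose that $\lambda$ is $Q$-dominant.
\begin{enumerate}
\item If $X$ is a $\bQ$-stable subvariety, then $\breve M_Q$ preserves each connected component of $X^0$.
\item Every nonempty closed $\breve U_Q$-stable subset of $\bQ/\bB$ contains a point $m\bB$ with $m\in\breve M_Q$.
\item Every $U_Q$-orbit in $Q/B$ either has cardinality divisible by $p$, or is a single point $mB$ with $m\in M_Q$.
\end{enumerate}
\end{lem}

\begin{proof}
For a $\Gm$-action on a smooth affine group scheme with connected fibers, the fixed subgroup and the contracted subgroup are closed and smooth with connected fibers. Their formation commutes with base change and preserves flat surjections \cite[Proposition 2.1.8, Corollary 2.1.9, Remark 2.1.11]{CGP}. We apply this to $\mathcal{Q}$. It shows that $\breve M_Q$ is the group of points of a connected positive loop group. This group acts on $X^0$, which gives (1).

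Let $\mathsf{M}$ and $\mathsf{U}$ be the fixed and contracted subgroups of $\mathsf{G}$. By the same facts, Hensel's lemma and Lang's theorem, the four groups above have images $\mathsf{M}(k)$, $\mathsf{U}(k)$, $\mathsf{M}(\kbar)$ and $\mathsf{U}(\kbar)$. Dominance means that $\mathsf{U}\subset\mathsf{B}\subset\mathsf{M}\mathsf{U}$.

Let $\kappa$ be $k$ or $\kbar$. We claim that a point of $\mathsf{G}(\kappa)/\mathsf{B}(\kappa)$ fixed by $\mathsf{U}(\kappa)$ has a representative in $\mathsf{M}(\kappa)$. By the Bruhat decomposition it has a representative $bn$, where $b\in\mathsf{B}(\kappa)$ and $n$ represents an element of the Weyl group over $\kappa$. As $b$ normalizes $\mathsf{U}$, we get $n^{-1}\mathsf{U}(\kappa)n\subset\mathsf{B}(\kappa)$. So every root over $\kappa$ that pairs positively with $n^{-1}\lambda n$ is positive. Thus $n^{-1}\lambda n$ is dominant and therefore equals $\lambda$. This gives $n\in\mathsf{M}(\kappa)$ and $bn\in\mathsf{M}(\kappa)\mathsf{U}(\kappa)$, proving the claim.

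Part (2) now follows because the connected solvable group $\mathsf{U}$ has a fixed point in any nonempty projective $\mathsf{U}$-variety \cite[Theorem 10.4]{Bor}. Part (3) follows because $\mathsf{U}(k)$ is a $p$-group.
\end{proof}

\subsubsection{Counting points on unipotent orbits}

\begin{theorem}\label{thm-count}
Let $v\in W^\sigma$ and $\lambda\in X_*(A)$. Then $X_v$ has a unique closed attractor $Z$. It contains a $k$-point, and
\[
r_*\one_{X_v}=\one_Z.
\]
\end{theorem}

\begin{proof}
Put $X=X_v$ and let $Z$ be any closed attractor. By Lemma \ref{lem-exist} there is one, it is a connected component of $X^0$, and
\begin{equation}\label{eqn-sink}
x\in X,\ \ r(x)\in Z\quad\Longrightarrow\quad x=r(x).
\end{equation}
We show that $Z(k)\neq\emptyset$ and $r_*\one_X=\one_Z$. Uniqueness follows, since distinct attractors are disjoint. By \eqref{eqn-sink} the function $r_*\one_X$ equals $1$ on $Z(k)$, so for the formula it is enough to show that its support lies in $Z$.

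We use induction on $\ell(v)$, for all $\lambda$ at once. If $\ell(v)=0$, then $X$ is a single $k$-point. Otherwise write $X=\bQ X'$ with $X'=X_{v'}$ as in Lemma \ref{lem-descent}. A representative $n\in Q$ of an element of $W_J^\sigma$ preserves $X$ and $X(k)$, so we may replace $(\lambda,Z)$ by $(n\lambda n^{-1},nZ)$. We may thus assume that $\lambda$ is $Q$-dominant.

\emph{Step 1: $Z$ contains a closed attractor of $X'$.} Pick $z\in Z$. For $u\in\breve U_Q$ we have $uz\in X$ and $r(uz)=z$, so $uz=z$ by \eqref{eqn-sink}. Hence the set
\[
\{g\bB\in\bQ/\bB \::\: g^{-1}z\in X'\},
\]
which is closed and nonempty, is stable under $\breve U_Q$. Lemma \ref{lem-fixed}(2) gives $m\in\breve M_Q$ with $m^{-1}z\in X'$, and $m^{-1}z\in Z$ by Lemma \ref{lem-fixed}(1). The connected component $Z'$ of $(X')^0$ through this point lies in $Z$. By \eqref{eqn-sink} it is its own attractor in $X'$. By induction, $Z'(k)\ne\emptyset$ and $r_*\one_{X'}=\one_{Z'}$. In particular $Z(k)\neq\emptyset$.

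\emph{Step 2: $r_*\one_X$ is supported in $Z$.} Lemma \ref{lem-average} gives
\[
r_*\one_X=\sum_{g\in Q/B}r_*(g\one_{X'}).
\]
By \eqref{eqn-equivariance} the summand depends only on the $U_Q$-orbit of $gB$, so orbits of cardinality divisible by $p$ contribute zero. By Lemma \ref{lem-fixed}(3), each remaining summand has the form
\[
r_*(m\one_{X'})=m\,r_*\one_{X'}=\one_{mZ'},\qquad m\in M_Q.
\]
Finally, $mZ'\subset mZ=Z$ by Lemma \ref{lem-fixed}(1).
\end{proof}

\section{Applications to mod \texorpdfstring{$p$}{p} Hecke algebras}

\subsection{Hecke algebras as functions on the flag variety}
We regard $\mathcal{H}_K$ as the space of finitely supported $K$-invariant functions on $\Fl(k)$. By \S\ref{sect-schubert}, the functions $\phi_w=\one_{\Fl_w}$ are unitriangular combinations of the characteristic functions of the $K$-orbits, so they form a basis. The product is
\begin{equation}\label{eqn-conv}
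f_1*f_2=\sum_{g\in G(F)/K}f_1(go)\cdot gf_2.
\end{equation}
For $f_2\in\mathcal{H}_K$ this expression makes sense for every finitely supported $f_1$, and it is linear and $G(F)$-equivariant in $f_1$.

For $m\in M(F)$, the map $u\mapsto muo$ is a bijection from $U(F)/(U(F)\cap K)$ onto $U(F)mo$, which is the fiber of $r$ over $mo$ in $\Fl(k)$. Therefore
\begin{equation}\label{eqn-satake}
\mathcal{S}(f)(m)=(r_*f)(mo).
\end{equation}

\subsection{Explicit formulas}

\begin{theorem}\label{thm-conv}
If $\Fl_w$ is the image of $\Fl_{w_1}\times^{L^+\mathcal{G}}\Fl_{w_2}$ under $\mu$, then $\phi_{w_1}*\phi_{w_2}=\phi_w$.
\end{theorem}

\begin{proof}
Put $Y=\Fl_{w_2}$. For $X\subset\Fl$ let $X\cdot Y$ be the union of the sets $gY$ with $go\in X$. Then $\Fl_w=\Fl_{w_1}\cdot Y$. It suffices to show, for all $v\in W^\sigma$, that $X_v\cdot Y$ is a subvariety and that $\one_{X_v}*\one_Y=\one_{X_v\cdot Y}$.

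If $\ell(v)=0$, then $X_v\cdot Y=vY$ and the claim is clear. Otherwise take $Q$ and $v'$ from Lemma \ref{lem-descent}. By induction $X_{v'}\cdot Y$ is a subvariety. It is $\bB$-stable, so $X_v\cdot Y=\bQ(X_{v'}\cdot Y)$ is a subvariety too. Two applications of Lemma \ref{lem-average} give
\[
\one_{X_v}*\one_Y=\sum_{g\in Q/B}g(\one_{X_{v'}}*\one_Y)=\sum_{g\in Q/B}g\one_{X_{v'}\cdot Y}=\one_{X_v\cdot Y}.\qedhere
\]
\end{proof}

Theorem \ref{thm-count} and \eqref{eqn-satake} already compute $\mathcal{S}(\phi_w)$. To express the answer through $\phi_{c,w}$, we recall that $\Fl_{\mathcal{M}}$ is open and closed in the fixed locus of $\Fl_{\mathcal{G}}$; see \cite[Proposition 4.7]{HRi} and \cite[Theorem 5.2]{AGLR}.

\begin{theorem}\label{thm-satake}
Let $Z_w$ be the unique closed attractor of $\Fl_w$. If $Z_w$ is disjoint from $\Fl_{\mathcal{M}}$, then $\mathcal{S}(\phi_w)=0$. Otherwise $Z_w=(\Fl_{\mathcal{M}})^c\cap\Fl_w$ for a unique $c\in\pi_1(M)_I^\sigma$, and $\mathcal{S}(\phi_w)=\phi_{c,w}$.
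\end{theorem}

\begin{proof}
Theorem \ref{thm-count} applies because $\Fl_w=X_v$ with $v\in W^\sigma$. With \eqref{eqn-satake}, it shows that $\mathcal{S}(\phi_w)$ is the characteristic function of $Z_w\cap\Fl_{\mathcal{M}}(k)$.

It remains to identify $Z_w$ when it meets some $(\Fl_{\mathcal{M}})^c$. The set $C=(\Fl_{\mathcal{M}})^c\cap\Fl_w$ is open and closed in $(\Fl_w)^0$. It is a union of orbit closures for an Iwahori subgroup of $M(\bF)$ contained in $\bK$. By \eqref{eqn-closure} for $M$, these irreducible sets all contain the point of $(\Fl_{\mathcal{M}})^c$ given by the element of length zero. So $C$ is connected, and $C=Z_w$. The index $c$ is unique since $Z_w$ is nonempty, and it is fixed by $\sigma$ since $Z_w$ has a $k$-point.
\end{proof}

\subsection{The case of a special parahoric}
Let $\mathbf{f}$ be a special vertex and $M=C_G(A)$. We use four classical facts.
\begin{enumerate}
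\item[(a)] $G(F)=U(F)M(F)K$ \cite[\S6]{HV}.
\item[(b)] The map $z\mapsto KzK$ is a bijection $\Lambda_-\to K\backslash G(F)/K$ \cite[\S6]{HV}.
\item[(c)] $KzK\cap zU(F)=z(U(F)\cap K)$ for anti-dominant $z$ \cite[\S6.9]{HV}.
\item[(d)] The Kottwitz map identifies $\Lambda$ with $\pi_1(M)_I^\sigma$ \cite[Proposition 1.0.2]{HRo}. Thus a component $(\Fl_{\mathcal{M}})^c$ has at most one $k$-point.
\end{enumerate}

\begin{theorem}\label{thm-special}
The map $\mathcal{S}$ is an algebra isomorphism of $\mathcal{H}_K$ onto $\mathbb{F}_p[\Lambda_-]$ that sends $\phi_z$ to $e^z$. For $z_1,z_2\in\Lambda_-$, the product $\phi_{z_1}*\phi_{z_2}$ is $\phi_{z_1z_2}$, and $\mu$ maps $\Fl_{z_1}\times^{L^+\mathcal{G}}\Fl_{z_2}$ onto $\Fl_{z_1z_2}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-satake} and (d), the support of $\mathcal{S}(\phi_z)$ has at most one element. The boundary $\Fl_z\setminus\bK zo$ is closed and $\Gm$-stable, so it is preserved by $r$. Hence every $x\in\Fl_z(k)$ with $r(x)=zo$ lies in $Kzo\cap zU(F)o$, which is $\{zo\}$ by (c). So $\mathcal{S}(\phi_z)(z)=1$, and $\mathcal{S}(\phi_z)=e^z$. By (b), $\mathcal{S}$ is a linear isomorphism onto $\mathbb{F}_p[\Lambda_-]$.

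By (a), $r$ maps $\Fl(k)$ onto $\Fl_{\mathcal{M}}(k)=\Lambda$, and the representatives $g$ in \eqref{eqn-conv} can be chosen in $U(F)M(F)$. Then \eqref{eqn-equivariance} gives
\[
\mathcal{S}(f_1*f_2)=\sum_{x\in\Fl(k)}f_1(x)\,e^{r(x)}\,\mathcal{S}(f_2)=\mathcal{S}(f_1)\,\mathcal{S}(f_2).
\]
It follows that $\phi_{z_1}*\phi_{z_2}=\phi_{z_1z_2}$. The image of $\Fl_{z_1}\times^{L^+\mathcal{G}}\Fl_{z_2}$ is an irreducible subvariety stable under $\bK$ and $\sigma$, so it is some $\Fl_w$. Theorem \ref{thm-conv} now gives $\phi_w=\phi_{z_1z_2}$, and therefore $\Fl_w=\Fl_{z_1z_2}$.
\end{proof}

\end{document}
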